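# Exact noise renormalization for Fourier moments with random control frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourier moments of a Hamiltonian are measured with Hadamard tests. On noisy hardware they are usually corrected by echo verification or by division with a reference signal, and both corrections can leave a bias of first order in the error rate. We construct a randomized Hadamard test for which the division is exact. It adds one CNOT gate per rotation to the uncontrolled circuit and needs only half the evolution time. We prove that the mean signal is the ideal moment times a single number, the same for all rotation angles and observables, which is measured with Clifford circuits. The noise may be unknown, correlated in space and time, and present on the ancilla and the added gates. We assume only that there is no leakage and that the noise does not depend on the choice of single-qubit gates. The resulting estimator is unbiased at finite sample size, even under drift. For Pauli–Lindblad noise, its sampling overhead is bounded by that of standard probabilistic error cancellation on the same circuit, and by about its square root when ancilla dephasing is a small part of the noise. The method also applies to arbitrary Pauli expectation values.

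## I. Introduction

Real-time evolution on a quantum computer gives access to the linear response of many-body systems. For a Hamiltonian $H$, a target state $|\Psi_0\rangle$ of energy $E_0$ and an excitation operator $O$, the response function is

$$
S(\omega)=\langle\Psi_0|O^\dagger\,\delta(\omega-H+E_0)\,O|\Psi_0\rangle . \tag{1}
$$

At finite resolution it is a linear combination of Fourier moments, which are expectation values of the evolution operator [1,2].

Kiss, Grossi and Roggero [1] computed such moments for a triton model on superconducting hardware. They combined control reversal gates (CRG) [3] with purified echo verification (PEV) [4,5] and with operator decoherence renormalization (ODR) [6,7], and obtained accurate results with up to 266 CNOT gates. ODR assumes that noise multiplies the signal and a reference by the same factor, as it does for global depolarizing noise. PEV needs twice the evolution time. Under local Pauli noise, both can be biased at first order (Sec. IV A).

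Later work has not made rescaling exact. It is used as an explicitly heuristic method in recent large experiments [8]. Noise becomes approximately global in random circuits [9]. Symmetric Clifford twirling promotes this behavior in structured circuits, but leaves errors along a rotation axis unchanged [10]. Other methods without a noise model reduce the bias order by order [11,12].

The established unbiased methods need information about the errors. Probabilistic error cancellation (PEC) inverts a learned model [13,14] and is biased when that model is wrong [15]. Learning from Clifford circuits can shrink the model, but still fits a chosen family of errors [16,17]. Spacetime noise inversion replaces the model by the total error rate and a sampler of the device's Pauli errors, built with error-corrected qubits [18].

Here we make ODR exact by changing the circuit. One branch of the Hadamard test carries a known Pauli operator, the *frame*, which takes a random step at every rotation. We show that

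$$
\text{mean signal}=F\times\text{ideal value}, \tag{2}
$$

where $F$ is the mean signal of the same protocol with the target angles set to zero. No noise model, error sampler or noiseless auxiliary gate is needed. To our knowledge, this is the first protocol that guarantees Eq. (2) for general circuits under arbitrary Pauli noise.

Several ingredients come from earlier work. A Pauli operator on one branch is the idea behind CRG [3] and coherent Pauli checks [19]. Averaging over random controlled Pauli operators is used in virtual error detection, which acts on encoded circuits [20]. Spacetime checks pass through non-Clifford gates when they commute with them [21]. We also use randomized compiling [22] and the Pauli path expansion [23]. The new element is a gadget that carries *any* frame through a rotation and randomizes it there, so that all contributing Pauli paths meet the same noise on average.

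Section II presents the protocol and proves Eq. (2), and Sec. III recalls the nuclear model. Section IV discusses bias, sampling cost and gate cost. The appendices cover twirling, statistics and an explicit circuit. All results are analytical.

## II. Methods

### A. Response function from Fourier moments

A smooth integral transform of Eq. (1), truncated at order $N$, has the form [1,2]

$$
\Phi_N(\nu)=\sum_{j=-N}^{N}c_j(\nu)\sum_{k,l}o_ko_l\,m_{k,l}(j\tau),\qquad
m_{k,l}(t)=\langle\bar0|B^\dagger O_k\,e^{-iHt}\,O_lB|\bar0\rangle . \tag{3}
$$

Here $|\bar0\rangle=|0\rangle^{\otimes n}$, the circuit $B$ prepares $|\Psi_0\rangle$, and $O=\sum_k o_kO_k$ with Pauli strings $O_k$ and real $o_k$. The coefficients $c_j(\nu)$ are known.

### B. Real-time evolution on two branches

Any circuit can be written with Clifford blocks $C_j$ and $L$ rotations,

$$
V(\theta)=C_L\,e^{-i\theta_LZ_{q_L}}\,C_{L-1}\cdots C_1\,e^{-i\theta_1Z_{q_1}}\,C_0 . \tag{4}
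$$

We call the list of blocks $C_j$ and qubits $q_j$ the *skeleton*. Let $\mathcal P$ be the $n$-qubit Pauli group, including the phases $\pm1,\pm i$. For two angle vectors $\theta,\varphi$ and any $M\in\mathcal P$, our goal is to estimate

$$
\mu(\theta,\varphi,M)=\operatorname{Re}\,\langle\bar0|V(\varphi)^\dagger M\,V(\theta)|\bar0\rangle . \tag{5}
$$

Replacing $M$ by $-iM$ gives the imaginary part, and $\varphi=\theta$ gives ordinary expectation values.

Fourier moments are of this form. Let $W(t)$ be a product formula with a fixed number of steps, and approximate $e^{-iHt}$ by $W(-t/2)^\dagger W(t/2)$. The moment is then the overlap of $W(-t/2)O_kB|\bar0\rangle$ with $W(t/2)O_lB|\bar0\rangle$. Commuting $O_k$ and $O_l$ to the ends of these circuits flips the signs of some angles and leaves a Pauli operator $M$. All times and all pairs $(k,l)$ therefore share one skeleton, and each branch evolves only for half the time. Below, "ideal" refers to the noiseless circuit, which still contains Trotter error.

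### C. Hadamard test with a random frame

We add one ancilla $a$. For an operator $A$ on the system, define

$$
\widehat A=|1\rangle\langle0|\otimes A+|0\rangle\langle1|\otimes A^\dagger . \tag{6}
$$

This map is linear over the reals. For a Hermitian Pauli string $T$ it gives $\widehat T=X_a\otimes T$ and $\widehat{iT}=Y_a\otimes T$. Thus, for $A\in\mathcal P$, the operator $\widehat A$ is a signed Pauli string and can be measured qubit by qubit. In the state $(|0\rangle|\psi_0\rangle+|1\rangle|\psi_1\rangle)/\sqrt2$ its mean is $\operatorname{Re}\langle\psi_1|A|\psi_0\rangle$. For any gate $G=|0\rangle\langle0|\otimes G^{(0)}+|1\rangle\langle1|\otimes G^{(1)}$ we have

$$
G^\dagger\widehat A\,G=\widehat{G^{(1)\dagger}A\,G^{(0)}} . \tag{7}
$$

One shot of the protocol proceeds as follows. The frame $R\in\mathcal P$ is tracked classically.

1. Draw uniform independent bits $u\in\{0,1\}$, $z\in\{0,1\}^n$ and $b\in\{0,1\}^L$. Prepare the system in $|\bar0\rangle$ and the ancilla in $(|0\rangle+i^u|1\rangle)/\sqrt2$. Set $R=i^uZ^z$, where $Z^z=\prod_kZ_k^{z_k}$.

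2. Apply each block $C_j$ without control, and update $R\leftarrow C_jRC_j^\dagger$.

3. At rotation $j$, on qubit $q=q_j$, set $\sigma_j=+1$ if $R$ commutes with $Z_q$ and $\sigma_j=-1$ otherwise. In place of the rotation, apply the gadget
$$
G_j=e^{-i\beta_jZ_q}\;\mathrm{CNOT}_{a\to q}\;e^{-i\alpha_jZ_q},\qquad
\alpha_j+\beta_j=\theta_j,\qquad \alpha_j-\beta_j=\sigma_j\varphi_j+\tfrac{\pi}{2}b_j . \tag{8}
$$
Then update $R\leftarrow X_q(-iZ_q)^{b_j}R$.

4. Measure $\widehat{RM}$ and record the outcome $o=\pm1$.

The usual controlled rotation has a second CNOT gate. Here it is omitted and its absence is recorded in the frame. The random bits change only single-qubit gates, so the two-qubit gates are identical in all shots.

### D. Noise assumption

The circuit alternates between fixed Clifford blocks, which include the CNOT gates of Eq. (8), and layers of variable single-qubit gates. We Pauli-twirl the blocks, the preparation and the readout, merging the twirling gates into these layers. We make the usual assumption of gate-independent single-qubit noise [22], while allowing memory:

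> **Assumption.** The noise consists of joint unitaries of the $n+1$ qubits and an environment, acting at fixed places between the ideal operations. Neither these unitaries nor the initial state of the environment depends on which single-qubit gates are chosen in the variable layers.

This includes coherent errors of the Clifford blocks, relaxation, crosstalk, preparation and readout errors, and non-Markovian noise. The $Z$ rotations are well suited to it, since they can be implemented in software [24]. Leakage and angle-dependent errors are excluded.

Appendix A shows that, after twirling, the noise is equivalent to a random *error record* $e$ with the following entries:

- a Pauli error $E_j$ on all $n+1$ qubits just before gadget $j$, for each $j$;
- a Pauli error $E'_j$ on all $n+1$ qubits between the first rotation and the CNOT of gadget $j$, for each $j$;
- a function $h$ with values $\pm1$, which multiplies the outcome and depends only on the measured Pauli string up to sign.

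The distribution of $e$ is arbitrary, but it is independent of $(u,z,b)$ and of $(\theta,\varphi,M)$. We use no other property of the noise.

### E. Exact noise renormalization

**Result 1.** *Fix a skeleton. For every error record $e$ there is a number $\bar\chi(e)\in[-1,1]$ such that, for all $\theta$, $\varphi$ and $M$,*

$$
\mathbb E[o\mid e]=\bar\chi(e)\,\mu(\theta,\varphi,M). \tag{9}
$$

*Consequently $\mathbb E[o]=F\mu(\theta,\varphi,M)$ with $F=\mathbb E_e\,\bar\chi(e)$. The factor $F$ is the mean outcome for $\theta=\varphi=0$ and $M=I$.*

The circuits with $\theta=\varphi=0$ and $M=I$ are Clifford circuits, and we call them the *reference*. The proof has five steps.

#### 1. Removing the Clifford blocks

Let $D_j=C_j\cdots C_0$. Commuting all blocks to the end replaces the operators $Z_{q_j}$ and $X_{q_j}$ of gadget $j$ by the anticommuting Hermitian Pauli operators

$$
P_j=D_{j-1}^\dagger Z_{q_j}D_{j-1},\qquad Q_j=D_{j-1}^\dagger X_{q_j}D_{j-1}. \tag{10}
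$$

The CNOT becomes a controlled $Q_j$. The operator $M$, the errors and the argument of $h$ are conjugated by fixed Clifford operators, and we keep their names. In this picture the frame after gadget $j$ is

$$
R_0=i^uZ^z,\qquad R_j=Q_j(-iP_j)^{b_j}R_{j-1}, \tag{11}
$$

and $R_{j-1}P_j=\sigma_jP_jR_{j-1}$. Since $Z^z|\bar0\rangle=|\bar0\rangle$, the initial state equals $(|0\rangle|\bar0\rangle+|1\rangle R_0|\bar0\rangle)/\sqrt2$.

#### 2. Noiseless evolution

By Eq. (8), the two branches of the gadget are

$$
G_j^{(0)}=e^{-i\theta_jP_j},\qquad
G_j^{(1)}=Q_je^{-i(\alpha_j-\beta_j)P_j}=Q_j(-iP_j)^{b_j}e^{-i\sigma_j\varphi_jP_j}. \tag{12}
$$

It follows that $G_j^{(1)}R_{j-1}=R_je^{-i\varphi_jP_j}$. Branch 0 thus evolves with the angles $\theta$, and branch 1 evolves with the angles $\varphi$ up to the frame. The final state gives $\widehat{R_LM}$ the mean $\mu$.

Now propagate the observable backwards. Take $M_j\in\mathcal P$ with $P_jM_j=\eta_jM_jP_j$, where $\eta_j=\pm1$, and put $\delta_j=\theta_j-\eta_j\varphi_j$. Equation (7) gives

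$$
G_j^\dagger\,\widehat{R_jM_j}\,G_j
=\widehat{R_{j-1}M_je^{-i\delta_jP_j}}
=\cos\delta_j\;\widehat{R_{j-1}M_j}+\sin\delta_j\;\widehat{R_{j-1}M_j(-iP_j)} . \tag{13}
$$

Each $s\in\{0,1\}^L$ therefore labels a path,

$$
M_L=M,\qquad M_{j-1}=M_j(-iP_j)^{s_j},\qquad A_j=R_jM_j , \tag{14}
$$

with weight $w(s)=\prod_j(\cos\delta_j)^{1-s_j}(\sin\delta_j)^{s_j}$. The operators $M_j$ and the weight do not depend on the random bits. The initial state gives $\widehat{A_0}$ the mean $\operatorname{Re}\langle\bar0|M_0|\bar0\rangle$, so

$$
\mu=\sum_s w(s)\operatorname{Re}\langle\bar0|M_0(s)|\bar0\rangle . \tag{15}
$$

#### 3. Errors attach signs to paths

Write $[A]$ for the class of $A\in\mathcal P$ modulo $\pm1$. Conjugation by a Pauli error $E$ multiplies $\widehat A$ by a sign $\operatorname{sgn}(E,[A])$. Hence $E_j$ multiplies a path by $\operatorname{sgn}(E_j,[A_{j-1}])$. The error $E'_j$ sits between two rotations, and there are two cases.

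- Suppose $A_j$ commutes with $P_j$. The $\beta_j$ rotation leaves $\widehat{A_j}$ invariant, and the controlled $Q_j$ maps it to $\widehat{Q_jA_j}$. The error then contributes the common factor $\operatorname{sgn}(E'_j,[Q_jA_j])$ to both terms of Eq. (13).

- Suppose $A_j$ anticommutes with $P_j$. The $\beta_j$ rotation and the controlled $Q_j$ produce a real combination of $\widehat{Q_jA_j}$ and $\widehat{Q_jA_j(-iP_j)}$. Both commute with $P_j$, so the $\alpha_j$ rotation acts trivially on them. The error therefore acts on the right-hand side of Eq. (13), and multiplies each term by its own sign $\operatorname{sgn}(E'_j,[A_{j-1}])$.

Both the case distinction and the signs are fixed by $[A_{j-1}]$ and $[A_j]$. The factor $h$ is a function of $[A_L]$. Let $\chi_e([A_0],\dots,[A_L])=\pm1$ be the product of all these signs. This function is determined by $e$ and the skeleton, and

$$
\mathbb E[o\mid e,u,z,b]=\sum_s w(s)\,\chi_e([A_0],\dots,[A_L])\operatorname{Re}\langle\bar0|M_0(s)|\bar0\rangle . \tag{16}
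$$

#### 4. All contributing paths have the same distribution

Elements of $\mathcal P$ commute up to a sign and square to $\pm1$. The classes thus form a vector space over $\mathbb F_2$, which we write additively. With $g_k=[-iP_k]$, Eqs. (11) and (14) read

$$
[R_j(u,z,b)]=u[i]+[Z^z]+\sum_{k\le j}\big([Q_k]+b_kg_k\big),\qquad
[M_j]=[M_0]+\sum_{k\le j}s_kg_k . \tag{17}
$$

A path contributes to Eq. (16) only if $\operatorname{Re}\langle\bar0|M_0|\bar0\rangle\ne0$. This requires $M_0=\pm Z^y$ for some $y=y(s)\in\{0,1\}^n$, which is independent of the random bits. For such a path, adding the two expressions in Eq. (17) gives

$$
[A_j]=[R_j(u,\;z\oplus y,\;b\oplus s)]\qquad\text{for all } j=0,\dots,L . \tag{18}
$$

The shifted bits are again uniform. Therefore every contributing path has the same average sign,

$$
\mathbb E_{u,z,b}\,\chi_e([A_0],\dots,[A_L])=\mathbb E_{u,z,b}\,\chi_e([R_0],\dots,[R_L])=:\bar\chi(e). \tag{19}
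$$

The right-hand side involves neither $s$ nor $\theta$, $\varphi$ or $M$.

#### 5. Averaging

The record $e$ is independent of the bits. Averaging Eq. (16) over the bits and using Eqs. (19) and (15) gives Eq. (9). Averaging over $e$ gives $\mathbb E[o]=F\mu$. Finally $\mu(0,0,I)=1$, which identifies $F$ with the reference signal. ∎

#### 6. Remarks

*General observables.* For $\varphi=\theta$, Result 1 says that all Pauli expectation values of any circuit are damped by one common factor, as they would be under global depolarizing noise. Errors along a rotation axis are included. They can be treated because their effect on the signal depends on their commutation with the frame, which is random.

*Connectivity.* The CNOT in Eq. (8) may be compiled into any fixed Clifford circuit. Routing can lower $F$ but cannot create a bias.

*Stability.* Suppose the true outcome distributions are within total variation distance $\zeta<F/2$ of those of a model obeying the assumption. The signal and the reference then each shift by at most $2\zeta$. Since $|\mu|\le1$, their ratio differs from $\mu$ by at most $4\zeta/(F-2\zeta)$.

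## III. Physical model

As an example we take the triton model of Refs. [1,25]. Up to a constant, its Hamiltonian and excitation operator on four qubits are

$$
H=-2\sum_{i=1}^4X_i+\frac74\Big(Z_1Z_4+Z_2Z_3+\sum_{i<j<k}Z_iZ_jZ_k\Big),\qquad O=Z_1+Z_3 . \tag{20}
$$

The preparation circuit $B$ of Ref. [1] has four CZ gates and six $Y$ rotations. It begins with one rotation on each qubit.

We use $r$ second-order Trotter steps per branch, with the $X$ terms on the outside and adjacent $X$ layers merged. The skeleton then has $L=6+4(r+1)+6r=10r+10$ rotations. By Result 1, one factor $F$ corrects the real and imaginary parts of all diagonal and off-diagonal moments at all times. In Ref. [1], the off-diagonal moments had to borrow the reference of the diagonal ones as an approximation.

## IV. Results

### A. Comparison with echo verification and standard renormalization

A small example shows that the earlier estimators have no such guarantee. Take one system qubit with $|\Psi_0\rangle=|0\rangle$, $H=X$, $O=I$ and $t=\pi/2$, so that the moment is zero. Use the standard Hadamard test, and let a $Z$ error hit the system halfway through the evolution with probability $p$. In a faulty run both branches end in $|0\rangle$, because $e^{-i\pi X/4}Ze^{-i\pi X/4}=Z$.

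After projecting the system on $|0\rangle$, the ancilla state is

$$
\rho\propto\begin{pmatrix}1&p\\p&p\end{pmatrix}. \tag{21}
$$

Echo verification returns $\langle X_a\rangle/(1+\langle Z_a\rangle)=p$. The leading eigenvector of $\rho$ is proportional to $(1,\,p+O(p^2))$, so PEV returns $p+O(p^2)$. For ODR, the signal is $p$ and the forward-backward reference is $1-p$, giving $p/(1-p)$.

All three are biased at first order. In our protocol, with $\theta=(\pi/4,\pi/4)$ and $\varphi=0$, the same error gives $F=1-p$ and a mean signal of exactly zero.

### B. Sampling cost

A ratio of sample means is biased at finite sample size, and the noise can drift between signal and reference runs. A sequential rule in the spirit of Wald [26] removes both problems. Fix an integer $K\ge1$. Before each shot, toss a fair coin to choose between the signal and the reference, and draw fresh random bits. Stop when the sum of the reference outcomes first reaches $K$, and return

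$$
\hat\mu=\frac1K\sum(\text{signal outcomes}). \tag{22}
$$

**Result 2.** *Suppose that, conditioned on all earlier shots, shot $i$ satisfies the noise assumption with a factor $F_i\ge F_{\min}>0$. Let $N_s$ be the total number of shots. Then*

$$
\mathbb E\,\hat\mu=\mu,\qquad
\operatorname{Var}\hat\mu\le\frac{2}{KF_{\min}},\qquad
\mathbb E\,N_s\le\frac{2K}{F_{\min}} . \tag{23}
$$

The proof is in Appendix B. The estimator does not use the value of $F_{\min}$, and the $F_i$ may change from shot to shot. Choosing $K=\lceil2/(F_{\min}\epsilon^2)\rceil$ gives standard deviation at most $\epsilon$ with at most $4/(F_{\min}\epsilon)^2+2/F_{\min}$ shots on average.

The same rule gives the response function. Write $\operatorname{Re}\Phi_N(\nu)=\sum_iv_i\mu_i$, where each $\mu_i$ is the real or imaginary part of a moment. In each signal shot, choose $i$ with probability $|v_i|/\|v\|_1$ and multiply the outcome by the sign of $v_i$. All moments share $F$, so $\|v\|_1\hat\mu$ is an unbiased estimator, at a cost of $O(\|v\|_1^2/(F_{\min}\epsilon)^2)$ shots.

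It remains to bound $F$. For arbitrary correlations, $F\ge2p_0-1$, where $p_0$ is the probability that no error occurs. A sharper bound holds in the Pauli–Lindblad model [14]. There, elementary Pauli errors occur independently with probabilities $(1-e^{-2\lambda_k})/2$, and the total rate is $\Lambda=\sum_k\lambda_k$. Using Clifford conjugation, we move each elementary error to the place of some $E_j$ or $E'_j$, or to just before the final change of basis. Independent readout flips act like depolarizing errors at that last place.

Let $j_0$ be the first index for which $Z_1,\dots,Z_n,P_1,\dots,P_{j_0}$ generate $\mathcal P$ up to phases. Let $\Lambda_*$ be the total rate of the elementary errors that either equal $Z_a$ or are placed before the end of gadget $j_0$. If there is no such index, set $\Lambda_*=\Lambda$.

**Result 3.** *For Pauli–Lindblad noise, $F>0$ and*

$$
F^{-2}\le e^{2\Lambda+2\Lambda_*}\le e^{4\Lambda}. \tag{24}
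$$

*Proof.* Let $I_k(u,z,b)$ equal 1 if elementary error $k$ contributes the sign $-1$ to $\chi_e([R_0],\dots,[R_L])$, and 0 otherwise. The signs of different errors multiply. Independence and Jensen's inequality give

$$
F=\mathbb E_{u,z,b}\exp\Big(-2\sum_k\lambda_kI_k\Big)\ge\exp\Big(-2\sum_k\lambda_k\,\mathbb E I_k\Big). \tag{25}
$$

For $j\ge j_0$, Eq. (17) shows that $[R_j]$ is uniform over all classes. Up to sign, $\widehat{R_j}$ is then uniform over $\{X_a,Y_a\}\otimes\{I,X,Y,Z\}^{\otimes n}$.

Inside a gadget $j>j_0$, step 3 shows that the error meets the class $[R_{j-1}]+b_jg_j$ if $R_{j-1}$ anticommutes with $P_j$, and $[R_{j-1}]$ otherwise. Adding $g_j$ does not change the commutation with $P_j$. For fixed $b_j$ this map is therefore a bijection, and the class is again uniform.

Every Pauli error other than the identity and $Z_a$ anticommutes with exactly half of these strings. So $\mathbb EI_k=1/2$ for the errors not counted in $\Lambda_*$, and $\mathbb EI_k\le1$ for the rest. Equation (25) yields $F\ge e^{-\Lambda-\Lambda_*}$. ∎

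Standard PEC has overhead $e^{4\Lambda}$ for this model and must know the individual rates [14,17]. When $\Lambda_*\ll\Lambda$, the exponent in Eq. (24) is halved. This is the scaling of rescaling under white noise, which was the aim of Ref. [10]. For the triton circuit $j_0=4$, so in a deep circuit $\Lambda_*$ is essentially the ancilla dephasing.

The rate $\Lambda$ includes the added gates. If PEC is instead applied to a leaner circuit of total rate $\Lambda_0$, our exponent is guaranteed to be smaller when $\Lambda+\Lambda_*<2\Lambda_0$. For local observables, light-cone versions of PEC [8] can be cheaper. Our cost remains exponential in the total noise, in line with general lower bounds [27].

### C. Gate cost

The protocol adds $L$ CNOT gates to the uncontrolled circuit before routing. This is one per rotation, half the cost of the usual controlled rotation. It is generally more than CRG need, and this is the price of exactness.

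For the triton model with all-to-all connectivity, Appendix C gives a total of $20r+14$ two-qubit gates, which realize $2r$ Trotter steps across the two branches. The echo-verified circuit of Ref. [1] must run all $2r$ steps in sequence. With the same compilation of the Hamiltonian, it needs $20r+8$ two-qubit gates before any control gate is counted. At equal Trotter error, the exact protocol thus has essentially the gate count of the approximate one. ODR with CRG is shorter, at about $12r$ gates. These counts increase under limited connectivity.

## V. Conclusion

We have shown that noise renormalization can be made exact. With one ancilla and one extra CNOT gate per rotation, noise that is independent of the single-qubit gate choices multiplies every Fourier moment by the same measurable factor. The method keeps the halved evolution time of control reversal gates and requires no learning of the noise. It gives an unbiased estimator under correlated and drifting errors, and it applies equally to general Pauli expectation values.

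The guarantee does not cover leakage or angle-dependent errors, and Result 2 assumes a freshly randomized circuit for each shot. A single ancilla also adds routing and idle time, which lower $F$. We have not tested the protocol on hardware. The size of these effects on present devices, and whether exactness is possible with fewer ancilla gates, remain open.

## Appendix A: Twirling

We derive the error record from the assumption of Sec. II D. The argument is the standard one for randomized compiling and its extensions [22,28,29].

Purify the environment. Each noisy Clifford block, together with the noise of the preceding layer, equals the ideal block $\mathcal C_\ell$ followed by a joint unitary

$$
\mathcal N_\ell=\sum_E E\otimes\Gamma_{\ell,E},
$$

where $E$ runs over Pauli strings and $\Gamma_{\ell,E}$ acts on the environment. We apply a uniformly random Pauli string $T_\ell$ before the block and $\mathcal C_\ell T_\ell\mathcal C_\ell^\dagger$ after it. This conjugates $\mathcal N_\ell$ by a uniformly random Pauli string. Averaging the density matrix over $T_\ell$ removes all cross terms between different $E$.

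The noise between the last layer and the ideal computational-basis measurement is twirled in the same way, with the second Pauli string applied as a classical correction. The noisy initial state has the form $\sum_xX^x|0\cdots0\rangle\otimes|\gamma_x\rangle$. A random string of $Z$ gates, merged into the first layer, removes the cross terms in $x$.

Each surviving term is the ideal circuit with Pauli errors inserted, tensored with an environment vector $\cdots\Gamma_{2,E^{(2)}}\Gamma_{1,E^{(1)}}|\gamma_x\rangle$. Its probability is the squared norm of this vector, which does not depend on the variable layers.

It remains to put the errors in the stated places.

- An error after $C_{j-1}$ is $E_j$. An error after the CNOT of gadget $j$ is conjugated back through that gate to give $E'_j$.
- Initial bit flips on the system pass through $C_0$ and join $E_1$. An initial bit flip on the ancilla becomes $Z_a$ after the Hadamard gate, commutes with the phase gate, and also joins $E_1$.
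- An error after $C_L$ multiplies the outcome by its commutation sign with the measured string. A readout error multiplies it by the parity of the flipped bits on the support of that string. The product of these two signs is $h$.

## Appendix B: Statistical uncertainties

Let $x_i$ be the outcome of shot $i$ if it is a signal shot, and zero otherwise. Define $y_i$ likewise for reference shots. Result 1, conditioned on the past, gives

$$
\mathbb E[x_i\mid\text{past}]=\tfrac12\mu F_i,\qquad
\mathbb E[y_i\mid\text{past}]=\tfrac12F_i .
$$

For an integer $m$, put $N_m=\min(N_s,m)$. The partial sums of the $y_i$ change by at most one per shot, so they do not exceed $K$ up to the stopping time. Hence

$$
K\ge\mathbb E\sum_{i\le N_m}y_i\ge\tfrac12F_{\min}\,\mathbb EN_m .
$$

Letting $m\to\infty$ gives $\mathbb EN_s\le2K/F_{\min}$. In particular the procedure stops almost surely, with $\sum_{i\le N_s}y_i=K$.

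The variables $d_i=x_i-\mu y_i$ have conditional mean zero and conditional second moment $(1+\mu^2)/2\le1$. The stopped martingale $\sum_{i\le N_m}d_i$ therefore has mean zero and second moment at most $\mathbb EN_s$. It converges in $L^2$ to

$$
\sum_{i\le N_s}d_i=K(\hat\mu-\mu).
$$

Thus $\mathbb E\hat\mu=\mu$ and $\operatorname{Var}\hat\mu\le\mathbb EN_s/K^2\le2/(KF_{\min})$. ∎

## Appendix C: Explicit circuit

Write $i\to j$ for a CNOT with control $i$ and target $j$. The following six gates place each diagonal term of Eq. (20) on a single qubit in turn. The corresponding rotation is applied to the target right after each gate.

| Gate | Operator on the target |
|---|---|
| $1\to4$ | $Z_1Z_4$ |
| $4\to2$ | $Z_1Z_2Z_4$ |
| $4\to3$ | $Z_1Z_3Z_4$ |
| $2\to3$ | $Z_2Z_3$ |
| $1\to3$ | $Z_1Z_2Z_3$ |
| $4\to3$ | $Z_2Z_3Z_4$ |

The gates $2\to3$, $1\to3$, $4\to2$ and $1\to4$ then restore the original basis. One uncontrolled Trotter step thus costs ten CNOT gates, and the skeleton, including the four CZ gates of $B$, has $10r+4$ two-qubit gates. Replacing its $10r+10$ rotations by the gadget of Eq. (8) gives the total $20r+14$.
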